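\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lk}{lk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
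\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Kas}{\mathrm K}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\begin{document}
\title[The BB and BLWY invariants are 1-loop invariants]{The Baseilhac--Benedetti and the Bonahon--Liu--Wong--Yang invariants are 1-loop invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis--Yu wrote the Baseilhac--Benedetti invariant of a mapping class with a decorated character as a sum of products of Bonahon--Liu--Wong--Yang and $\mathfrak{gl}_1$-invariants, with undetermined roots of unity as coefficients. We identify every term and evaluate the sum. Each Bonahon--Liu--Wong--Yang invariant is a 1-loop invariant of the mapping torus in the sense of Dimofte--Garoufalidis. This proves a conjecture of Garoufalidis--Yu that was known for the once-punctured torus. The coefficients are given by linking numbers, and the sum is a single 1-loop invariant times a homological factor. No decoration is needed, and the last statement holds for the state sum of any cusped 3-manifold, fibered or not.
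\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Three invariants at roots of unity}

A fibered hyperbolic 3-manifold can be described by ideal tetrahedra or by the monodromy $\varphi$ of a punctured surface. Both descriptions have been quantized at roots of unity of odd order. Baseilhac--Benedetti (in short, BB) built a state sum from Kashaev's matrix dilogarithms~\cite{BB1,BB2}. For a mapping torus it is the trace $T^\Kas$ of an operator on a representation of the Kashaev algebra~\cite{BB3,Ish}. Bonahon--Liu~\cite{BL} and Bonahon--Wong--Yang~\cite{BWY} (in short, BLWY) used irreducible representations of the Chekhov--Fock algebra, which gives a trace $T^\CF$ for each choice of puncture weights. Dimofte--Garoufalidis~\cite{DG2} defined the 1-loop invariant $\tau$ as a finite sum built from the Neumann--Zagier matrices.

Garoufalidis--Yu conjectured that $T^\CF$ is the normalized 1-loop invariant, and proved this for the once-punctured torus~\cite[Conj.~1.1, Thm.~1.2]{GY1}. They then proved~\cite[Thm.~1.1]{GY2} that
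\begin{equation}\label{eq.GY}
\pm T^\Kas_{\varphi,r}=\sum_{\zeta}\eta_\zeta\,T^\CF_{\varphi,r,\zeta}\,T^H_{\varphi,\zeta}.
\end{equation}
Here $\zeta$ runs over the invariant puncture weights, and $T^H$ is the $\mathfrak{gl}_1$-invariant (compare~\cite{MOO}). The $\eta_\zeta$ are unspecified roots of unity of order dividing $n^{4g-4+2p}$, for a surface of genus $g$ with $p$ punctures and a root of unity of order $n$. The character $r$ must have an invariant decoration, so it is boundary parabolic.

We remove this hypothesis, determine the $\eta_\zeta$, and express both sides of~\eqref{eq.GY} through the 1-loop invariant.

\subsection{Our results}

Fix a root of unity $q$ of odd order $n\ge3$ and put $\Lambda=\BZ/n\BZ$. Let $\mu_k$ be the group of $k$-th roots of unity. We write $x\doteq y$ if $x=\eta y$ with $\eta\in\mu_{12n}$. For vectors and functions, the same $\eta$ must serve for all entries.

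Let $M$ be a compact connected oriented 3-manifold bounded by $c\ge1$ tori. Let $r$ be a framed $\mathrm{PSL}_2(\BC)$-character, given by a solution of the gluing equations of an ideal triangulation $\cT$. A \emph{boundary weight} $\kappa$ is a character of $H_1(\partial M;\BZ)$ whose $n$-th power is the holonomy of the shapes. If $r$ is boundary parabolic we may take $\kappa=1$.

Definition~\ref{def.Z} attaches to each Lagrangian subgroup $\cL\subset H_1(\partial M;\Lambda)$ a function
\[
Z_\cL:H_1(\partial M;\Lambda)\to\BC,
\]
defined up to one overall factor in $\mu_{12n}$. When the Neumann--Zagier matrices are nondegenerate, $Z_\cL(0)$ is the normalized 1-loop invariant $\tau(q^2)/\tau(1)$, and the other values are its descendants (Section~\ref{sub.DG}). One Lagrangian is always available, namely
\[
\cK=\ker\big(H_1(\partial M;\Lambda)\to H_1(M;\Lambda)\big).
\]

Now let $\Sigma$ be a punctured surface of negative Euler characteristic. We exclude the thrice-punctured sphere, for which $T^\CF=1$. Let $M$ be the mapping torus of a mapping class $\varphi$, with a layered triangulation as in Section~\ref{sub.layered}. Let $\widehat M$ be the closed mapping torus obtained by filling the punctures. The boundary slopes $\fl_1,\dots,\fl_c$ of the fiber span a second Lagrangian $\cF$. Choose curves $\fm_j$ on the boundary tori with $\fm_j\cdot\fl_j=1$. For $a\in\Lambda^c$ write $a\fm=\sum a_j\fm_j$, and put
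\[
I=\{a\in\Lambda^c\mid a\fm-b\fl\in\cK\text{ for some }b\in\Lambda^c\},\qquad \lk(a)=\sum_j a_jb_j .
\]
Since $\cK$ is isotropic, $\lk(a)$ does not depend on $b$. It is a self-linking number in $\widehat M$. For a puncture $v$ on the $j$-th torus, put
\[
\xi(a)_v=q^{4a_j},\qquad \zeta(a)_v=\kappa(\fl_j)\,q^{4a_j}.
\]
The $\zeta(a)$ are all the $\varphi$-invariant puncture weights compatible with $r$. Each of $T^\Kas$, $T^\CF$ and $T^H$ is the trace of an operator divided by a root of its determinant.

\begin{theorem}\label{thm.1}
Let $r$ be any generic $\varphi$-invariant framed character and $\kappa$ any boundary weight. There are $\epsilon,\epsilon'\in\mu_{12n}$, and choices of the roots of the determinants, such that the following hold.
\begin{enumerate}
\item[(a)] For all $a\in\Lambda^c$ we have $T^\CF_{\varphi,r,\zeta(a)}=\epsilon\,Z_\cF(a\fm)$.
\item[(b)] For $a\in I$ we have $T^H_{\varphi,\xi(a)}=\epsilon' n^{-1/2}|H_1(\widehat M;\Lambda)|^{1/2}$. For all other invariant weights, $T^H$ vanishes.
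\item[(c)] We have
\[
\pm T^\Kas_{\varphi,r,\kappa}
=\sum_{a\in I}q^{-2\lk(a)}\,T^\CF_{\varphi,r,\zeta(a)}\,T^H_{\varphi,\xi(a)}
\doteq n^{-1/2}|H_1(M;\Lambda)|^{1/2}\,Z_\cK(0).
\]
\end{enumerate}
The sign is that of the permutation induced by $\varphi$ on the set of $\xi\in\mu_n^p$ with $\prod_v\xi_v=1$.
\end{theorem}

If $r$ has an invariant decoration and $\kappa=1$, then $T^\Kas_{\varphi,r,\kappa}$ is the invariant in~\eqref{eq.GY} (Lemma~\ref{lem.dec}). So (c) contains~\eqref{eq.GY}, with $\eta_\zeta=q^{-2\lk(a)}$. The right side of (c) does not mention a fibration, and none is needed. Let $\cS$ be the BB state sum of $\cT$, in the basis-free form of Definition~\ref{def.S}.

\begin{theorem}\label{thm.2}
For any $M$, $\cT$, $r$ and $\kappa$ as above, fibered or not, the following hold.
\begin{enumerate}
\item[(a)] $\cS\doteq n^{-1/2}|H_1(M;\Lambda)|^{1/2}Z_\cK(0)$.
\item[(b)] For any two Lagrangians $\cL,\cL'$, as functions of $\gamma$,
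\[
Z_{\cL'}(\gamma)\doteq[\cL':\cL\cap\cL']^{-1/2}\sum_{\delta\in\cL'/(\cL\cap\cL')}q^{2\,\delta\cdot\gamma}\,Z_\cL(\gamma+\delta).
\]
\item[(c)] If the framing of $r$ has infinite image in $\BC\mathrm P^1$, then $Z_\cL$ does not depend on $\cT$, up to $\doteq$.
\end{enumerate}
\end{theorem}

The geometric character of a pseudo-Anosov class is generic~\cite[Lem.~34]{BL}, and its framing is injective. Theorems~\ref{thm.1}(a) and~\ref{thm.2}(c), with Section~\ref{sub.DG}, therefore give the following.

\begin{corollary}\label{cor.conj}
Let $\varphi$ be pseudo-Anosov and $r$ its geometric character. Let $\tau$ be the 1-loop invariant with respect to the boundary of the fiber, computed from any Neumann--Zagier datum of an essential triangulation for which it is defined. For a suitable root of the determinant,
\[
\tau(q^2)\doteq\tau(1)\,T^\CF_{\varphi,r,1}.
\]
If there is one cusp, the same holds for the $t$-th descendant of $\tau$ and the puncture weight $q^{-4t}$.
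\end{corollary}

This is~\cite[Conj.~1.1]{GY1}, with the conjectured ambiguity $\mu_{12n}$. We add a few comments.

\begin{enumerate}
\item For a meridian and a longitude, Theorem~\ref{thm.2}(b) is the Fourier transform of~\cite[Conj.~1.3]{GY1}, with the relative phases of the descendants fixed by Definition~\ref{def.Z}. More generally, it relates the BLWY invariants of any two fibrations of a hyperbolic manifold.

\item By definition, $T^\CF$ is ambiguous by $\mu_{n^{3g-3+p}}$. When Theorem~\ref{thm.2}(c) applies, we can keep only the values that lie in $\mu_{12n}Z_\cF(a\fm)$. This reduces the ambiguity to $\mu_n$ if $3\nmid n$, as expected in~\cite[Rem.~3.12]{GY2}. If $3\mid n$ we only obtain $\mu_{3n}$.

\item The invariance of $\tau(1)$ is due to~\cite{DG1,PW,KSS}, and that of the full series at $q=1$ to~\cite{GSW}. At other roots of unity, invariance of $\tau$ is stated in~\cite{GY1}, with a reference to work of Garoufalidis--Wheeler. We prove Theorem~\ref{thm.2}(c) because we need degenerate data and relative phases.

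\item Treating the gluing of tetrahedra as a quantum symplectic reduction is an idea of Dimofte~\cite{Di}, and it motivated~\cite{DG2}. We carry it out over $\Lambda$. Each invariant is the value of a Gaussian covector on one vector of cyclic dilogarithms, and such a covector is determined by its symmetries and its norm. In Teichm\"uller TQFT, an analogous match between face gluings and Neumann--Zagier matrices is the FAMED hypothesis of Ben Aribi--Wong~\cite{BAW}.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec.tori} collects facts about quantum tori modulo $n$. Section~\ref{sec.loop} defines $Z_\cL$ and proves Theorem~\ref{thm.2}(b). Section~\ref{sec.map} treats mapping classes and reduces Theorem~\ref{thm.1} to Proposition~\ref{prop.key}. That proposition and Theorem~\ref{thm.2}(a) are proved in Section~\ref{sec.state}. Section~\ref{sec.inv} proves Theorem~\ref{thm.2}(c), and Section~\ref{sec.ex} gives two examples.

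\section{Quantum tori modulo \texorpdfstring{$n$}{n}}\label{sec.tori}

The results of this section are standard facts about the finite Weil representation. We include proofs in order to keep track of phases.

\subsection{Representations}

Let $L$ be a free $\Lambda$-module of finite rank with an alternating form $\omega$. The algebra $\cW(L)$ has basis $x^k$, $k\in L$, and product $x^kx^l=q^{\omega(k,l)}x^{k+l}$. We call the $x^k$ \emph{Weyl operators}.

Every $L$ below has a basis $\alpha_i,\beta_i$ ($1\le i\le d$), $\gamma_j$ in which $\omega(\alpha_i,\beta_i)=1$ and the other pairings vanish. Let $L_0$ be the span of the $\alpha_i$ and $\beta_i$. Such a basis, and a character $\xi$ of the radical, define a \emph{standard representation} on functions on $\Lambda^d$:
\[
(x^{\alpha_i}\theta)(k)=q^{2k_i}\theta(k),\qquad (x^{\beta_i}\theta)(k)=\theta(k-1_i),\qquad x^{\gamma_j}=\xi(\gamma_j).
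\]
It is unitary and irreducible. If $d\ge1$, all Weyl operators have determinant $1$. The $x^k$ with $k\in L_0$ form an orthogonal basis of the endomorphisms, so for a unitary operator $B$,
\begin{equation}\label{eq.schur}
|L|^{-1}\sum_{k\in L}|\tr(x^kB)|^2=1 .
\end{equation}

\subsection{Gaussian tensors}

A function on $\Lambda^d$ is \emph{Gaussian} if it has the form
\[
k\mapsto C\sum_{l\in\Lambda^s}q^{Q(k,l)},
\]
where $Q$ is a polynomial of degree at most $2$ and $C\in\BR_{>0}\mu_4$. A vector, covector or operator is Gaussian if its entries are. This class is closed under tensor products, contractions and complex conjugation. It contains the delta functions, and the entries of $x^k$ are Gaussian jointly in $k$ and the matrix indices.

\begin{lemma}\label{lem.gauss}
The nonzero values of a Gaussian function lie in a single coset of $\mu_n$, contained in $\BR_{>0}\mu_{4n}$.
\end{lemma}

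\begin{proof}
The quadratic part $Q_2$ of $Q(k,\cdot)$ does not depend on $k$. If the linear part is nonzero on the radical of $Q_2$, the sum vanishes. Otherwise we complete the square and get a power of $q$ times $\sum_lq^{Q_2(l)}$. As $n$ is odd, $Q_2$ can be diagonalized modulo each prime power dividing $n$. So the last sum is a product of classical Gauss sums, and lies in $\BR_{>0}\mu_4$.
\end{proof}

In particular, two proportional Gaussian tensors with the same nonzero norm differ by an element of $\mu_{4n}$.

\begin{lemma}\label{lem.weil}
Two standard representations of $\cW(L)$ with the same $\xi$ are intertwined by a Gaussian unitary $U$, unique up to $\mu_{4n}$. There is $\eta\in\mu_{12n}$ with $\det(\eta U)=1$.
\end{lemma}

\begin{proof}
Assume $d\ge1$. The group $\mathrm{Sp}(2d,\Lambda)$ is generated by transvections along unimodular vectors $a$. Let $E_a$ act by $q^{j^2}$ on the $q^{2j}$-eigenspace of $x^a$. This is a Gaussian unitary, and $E_ax^bE_a^{-1}=x^{b+\omega(a,b)a}$. Its determinant is $\rho^{n^{d-1}}$, where $\rho=\prod_{j\in\Lambda}q^{j^2}\in\mu_3$. So a $\mu_{3n}$-multiple of $E_a$ has determinant $1$.

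A product of such operators matches the two bases modulo the radical. The remaining discrepancy is a character of $L_0$, which is removed by conjugating with a Weyl operator. Uniqueness follows from Schur's lemma and Lemma~\ref{lem.gauss}.
\end{proof}

We use these unitaries to identify standard representations. Suppose now that $\omega$ is nondegenerate. For an isotropic subgroup $S\subset L$, the operator $\Pi_S=|S|^{-1}\sum_{s\in S}x^s$ is the orthogonal projection onto the $S$-invariant vectors. It is Gaussian. A subgroup $Y$ is \emph{Lagrangian} if $Y=Y^\perp$; it need not be free.

\begin{lemma}\label{lem.lag}
If $Y$ is Lagrangian, the covectors fixed by all $x^y$, $y\in Y$, form a line, spanned by a Gaussian covector $\sg_Y$ of norm $1$. For isotropic $S$,
\begin{equation}\label{eq.norm}
\|\sg_Y\Pi_S\|^2=|S\cap Y|/|S| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|Y|=n^d$, so $\tr\Pi_Y=1$. Normalize a nonzero row of $\Pi_Y$. If $s\notin Y$, then $\sg_Yx^s$ transforms by a nontrivial character of $Y$, so it is orthogonal to $\sg_Y$. This gives~\eqref{eq.norm}.
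\end{proof}

The covectors $\sg_Yx^s$ realize all characters of $Y$, so every joint eigenspace of $Y$ is a line.

\section{The 1-loop invariant}\label{sec.loop}

\subsection{Gluing equations}

Let $\cT$ have $N$ tetrahedra, and hence $N$ edges. Number the vertices of each tetrahedron $0,1,2,3$, compatibly with the orientation. Attach the symbols $\se,\se',\se''$ to the pairs of opposite edges $\{01,23\}$, $\{02,13\}$, $\{03,12\}$. Let $J_\BZ$ be generated by the symbols of all tetrahedra, with relations $\se_i+\se_i'+\se_i''=0$. The form is
\[
\omega(\se_i,\se_i')=\omega(\se'_i,\se_i'')=\omega(\se''_i,\se_i)=1,
\]
and different tetrahedra are orthogonal. For an edge $e$, let $v_e$ be the sum of the symbols around $e$. Let $E_\BZ$ be the span of the $v_e$.

Let $G$ be an abelian group and $\pi\in G$. A \emph{$(G,\pi)$-angle structure} assigns elements of $G$ to the symbols, with sum $\pi$ in each tetrahedron and $2\pi$ around each edge. Its \emph{holonomy} is a homomorphism $H_1(\partial M;\BZ)\to G$, described as follows~\cite{NZ,Ne}. On an essential simple normal curve in the cusp triangulation, it is the sum of the corners cut off on the left minus the sum of those cut off on the right. On an essential embedded edge loop, it is the sum of all corners on the right, minus $\pi$ for each vertex.

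Let $v_\gamma\in J_\BZ/E_\BZ$ be the holonomy of the tautological $(J_\BZ/E_\BZ,0)$-structure. We use the same notation for any lift to $J_\BZ$.

\begin{theorem}[Neumann~{\cite[\S4, \S6]{Ne}}]\label{thm.ne}\leavevmode
\begin{enumerate}
\item[(i)] $\omega(v_e,v_{e'})=\omega(v_e,v_\gamma)=0$ and $\omega(v_\gamma,v_\delta)=2\,\gamma\cdot\delta$. This fixes our sign for the intersection form.
\item[(ii)] After inverting $2$, the following hold. The subgroup $E_\BZ$ is a direct summand. The relations among the $v_e$ are generated by the vanishing of their sum over the edge ends at each cusp. The map $\gamma\mapsto v_\gamma$ is an isomorphism from $H_1(\partial M)$ to $E_\BZ^\perp/E_\BZ$.
\item[(iii)] Over $\BZ$, the torsion of $E_\BZ^\perp/E_\BZ$ is killed by $2$.
\item[(iv)] There is a $(\BZ,1)$-angle structure $(f,f',f'')$ with zero holonomy.
\end{enumerate}
\end{theorem}

We call a structure as in (iv) a \emph{flattening}. Put $J=J_\BZ\otimes\Lambda$, and let $E$ be the image of $E_\BZ$. Since $n$ is odd, $E^\perp/E=H_1(\partial M;\Lambda)$.

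A \emph{framing} of a representation of $\pi_1M$ is an equivariant map from the boundary components of the universal cover to $\BC\mathrm P^1$. The triangulation is \emph{$r$-essential} if the two ends of every edge have different images. The cross-ratios $z$, $z'=1/(1-z)$, $z''=1-1/z$ then form a $(\BC^\times,-1)$-angle structure. As in~\cite{BB2}, a system of \emph{quantum shapes} is a $(\BC^\times,-q)$-angle structure $(w,w',w'')$ whose $n$-th power is $(z,z',z'')$. Thus $ww'w''=-q$, and the product around each edge is $q^2$.

\begin{lemma}\label{lem.w}
Every boundary weight is the holonomy of a system of quantum shapes. Two systems with the same holonomy differ by a factor $q^{2\omega(u,\cdot)}$ with $u\in E$.
\end{lemma}

\begin{proof}
Choose $n$-th roots with $ww'w''=-q$, and let $q^{2+2\delta_e}$ be their product around $e$. A cusp torus has twice as many triangles as vertices, so the $\delta_e$ sum to zero over the edge ends at each cusp. By Theorem~\ref{thm.ne}(ii), there is $u\in J$ with $\omega(u,v_e)=-\delta_e$ for all $e$. Multiplying by $q^{2\omega(u,\cdot)}$ gives quantum shapes.

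The remaining freedom is $u\in E^\perp$. It multiplies the holonomy by $q^{2\omega(u,v_\gamma)}$. This is an arbitrary character of $H_1(\partial M;\Lambda)$, and it is trivial exactly when $u\in E$.
\end{proof}

The next lemma is the usual computation with Ptolemy coordinates.

\begin{lemma}\label{lem.ptolemy}
Let $\sigma:\pi_1M\to G$ be a homomorphism. Let $u$ be a $G$-valued function on the edges of the universal cover with $u(\gamma e)=u(e)+\sigma(\gamma)$. Then
\begin{gather*}
\se\mapsto u_{02}+u_{13}-u_{03}-u_{12},\qquad \se'\mapsto u_{03}+u_{12}-u_{01}-u_{23},\\
\se''\mapsto u_{01}+u_{23}-u_{02}-u_{13}
\end{gather*}
is a $(G,0)$-angle structure. Its holonomy is $\pm\sigma|_{\partial M}$, with a universal sign.
\end{lemma}

\begin{proof}
Give the cusp edge at the vertex $i$ of the face $ijk$ the value $u_{ij}+u_{ik}-u_{jk}$. Every corner is the difference of the values of its two sides, taken in a fixed rotational order. So the sum along a normal path telescopes. A deck transformation $\gamma$ adds $\sigma(\gamma)$ to each value.
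\end{proof}

\subsection{The vector of a tetrahedron}

For one tetrahedron, use the standard representation with $\alpha=-\se$ and $\beta=\se''$. Put $\hat z=wx^{\se}$, $\hat z'=w'x^{\se'}$ and $\hat z''=w''x^{\se''}$. Then $\hat z^{-1}=-\hat z''\hat z'$, and the same holds after cyclic permutation. Hence the equation
\begin{equation}\label{eq.lagr}
(\hat z^{-1}+\hat z''-1)\psi=0
\end{equation}
is equivalent to each of its cyclic permutations.

Put $h=(n-1)/2$ and $D_q(x)=\prod_{j=1}^{n-1}(1-q^jx)^j$. Let $(x;q)_k=\prod_{j=0}^{k-1}(1-q^jx)$, with $(x;q)_{-k}=1/(q^{-k}x;q)_k$. The solutions of~\eqref{eq.lagr} form a line, spanned by
\begin{equation}\label{eq.psi}
\psi(k)=\big(w^{f''}(w'')^{-f}\big)^{h}\,D_{q^{-2}}(w^{-1})^{1/n}\,\frac{(w'')^k}{(q^2w^{-1};q^2)_k}.
\end{equation}
Write $\Nm\psi=\prod_{k\in\Lambda}\psi(k)$. Up to $\mu_n$, the vector $\psi$ is characterized by~\eqref{eq.lagr} and
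\begin{equation}\label{eq.Nm}
\Nm\psi=\big(z^{f''}(z'')^{1-f}\big)^{h}.
\end{equation}
Part (a) of the next lemma is a known symmetry of the cyclic dilogarithm; compare~\cite{KMS,BB1}.

\begin{lemma}\label{lem.psi}
(a) A cyclic relabeling of $\se,\se',\se''$ changes $\psi$ only by an element of $\mu_{12n}$.

(b) Use the standard representation with $\alpha=\se'$ and $\beta=\se''$, and view its vectors as functions of $x=q^{2k}\in\mu_n$. If $(f,f',f'')=(0,1,0)$, then $\psi\doteq\Psi$, where
\begin{equation}\label{eq.Psi}
\Psi(q^2x)=w''(1-w'x)\Psi(x),\qquad \Nm\Psi=1 .
\end{equation}
\end{lemma}

\begin{proof}
(a) Put $u=1/w$ and $v=w''$, so that $u^n+v^n=1$. Let $\hat\psi(j)=n^{-1/2}\sum_kq^{-2jk}\psi(k)$. In the standard representation for the labeling $(\se'',\se,\se')$, the vector $\psi$ becomes $q^{-j^2}\hat\psi(j)$. The factor $q^{-j^2}$ changes $\Nm$ by an element of $\mu_3$. For the new labeling, the right side of~\eqref{eq.Nm} is
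\[
\big((z'')^{f'}(z')^{1-f''}\big)^h=\pm(u/v)^{nh}\Nm\psi .
\]
So we must show that $F=(v/u)^{nh}\Nm\hat\psi/\Nm\psi$ lies in $\mu_{12}$.

Equation~\eqref{eq.lagr} gives
\[
(1-q^{2k}u)\psi(k)=v\psi(k-1),\qquad (1-q^{-2j}v)\hat\psi(j)=u\hat\psi(j-1).
\]
Hence no entry of $\psi$ or $\hat\psi$ vanishes when $uv\neq0$, and
\[
F=\big(\hat\psi(0)/\psi(0)\big)^n\,D_{q^{-2}}(u)/D_{q^2}(v).
\]
Multiplying $u$ or $v$ by $q^2$ shifts one of $\psi,\hat\psi$ and multiplies the other by a character, up to a common scalar. So $F$ is a rational function of $u^n$, with no zeros or poles for $u^n\ne0,1$. At $(u,v)=(0,1)$ its value is $n^{n/2}/D_{q^2}(1)$. At $(1,0)$ its value is $n^{-n/2}D_{q^{-2}}(1)$. Thus $F$ has no zeros or poles in $\BC$ and is constant. Finally,
\[
D_{q^2}(1)D_{q^{-2}}(1)=n^n,\qquad D_{q^2}(1)/D_{q^{-2}}(1)=\prod_{j=1}^{n-1}(-q^{2j})^j\in\mu_6,
\]
so $F\in\mu_{12}$.

(b) The recursion in~\eqref{eq.Psi} is the cyclic form $((\hat z'')^{-1}+\hat z'-1)\Psi=0$ of~\eqref{eq.lagr}. For the labeling $(\se',\se'',\se)$, the right side of~\eqref{eq.Nm} is $1$. The standard representation of that labeling differs from the present one by $k\mapsto-k$ and multiplication by $q^{\pm k^2}$. Now apply (a).
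\end{proof}

\subsection{Definition}

From now on, $\psi$ denotes the tensor product of the vectors~\eqref{eq.psi} over all tetrahedra. A Lagrangian $\cL\subset H_1(\partial M;\Lambda)$ has a Lagrangian preimage $\tilde\cL\subset E^\perp\subset J$. We write $\sg_\cL$ for $\sg_{\tilde\cL}$.

\begin{definition}\label{def.Z}
Choose a flattening, and quantum shapes with holonomy $\kappa$. Set
\[
Z_\cL(\gamma)=\sg_\cL(x^{v_\gamma}\psi),\qquad\gamma\in H_1(\partial M;\Lambda).
\]
\end{definition}

\begin{lemma}\label{lem.choices}
Up to $\doteq$, the function $Z_\cL$ depends only on $\cT$, $r$ and $\kappa$. If $r$ is boundary parabolic, any $(\BZ,1)$-angle structure may be used in place of a flattening.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.psi}(a) deals with the labeling. By Lemma~\ref{lem.w}, another choice of quantum shapes conjugates the operators $\hat z,\hat z',\hat z''$ by $x^u$ with $u\in E$. Weyl operators preserve $\Nm$, so $\psi$ is replaced by $x^u\psi$, up to $\mu_n$. The operator $x^u$ commutes with $x^{v_\gamma}$ and fixes $\sg_\cL$.

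Next, replace a flattening $f$ by an angle structure $f+\delta$. Put $y=\sum_i(\delta_i''\se_i-\delta_i\se_i'')$, so that $\omega(\cdot,y)=\delta$. Then $\psi$ is multiplied by an $n$-th root of $(z^y)^h$, where the monomial $z^y$ is defined on $J_\BZ$ up to sign. We have $y\in E_\BZ^\perp$. Choose $\gamma_0$ with $\omega(v_\gamma,y)=\gamma\cdot\gamma_0$ for all $\gamma$. Then $2y-v_{\gamma_0}$ is torsion modulo $E_\BZ$, so $4y\equiv2v_{\gamma_0}$ by Theorem~\ref{thm.ne}(iii).

The values $(-1)^{f}z$, $(-1)^{f'}z'$, $(-1)^{f''}z''$ define a character of $J_\BZ/E_\BZ$. It sends $v_{\gamma_0}$ to the holonomy of the shapes along $\gamma_0$. This holonomy is $1$ if $f+\delta$ is a flattening, since then $\gamma_0=0$. It is also $1$ if $r$ is boundary parabolic. In both cases $z^y\in\mu_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}(b)]
The covector $\sg_\cL\Pi_{\tilde\cL'}$ is Gaussian and $\tilde\cL'$-invariant. By~\eqref{eq.norm} its norm is $[\cL':\cL\cap\cL']^{-1/2}$. Therefore
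\begin{equation}\label{eq.fourier}
\sg_{\cL'}\doteq[\cL':\cL\cap\cL']^{-1/2}\sum_{\delta\in\cL'/(\cL\cap\cL')}\sg_\cL\,x^{v_\delta}.
\end{equation}
Now use $x^{v_\delta}x^{v_\gamma}=q^{2\delta\cdot\gamma}x^{v_\delta+v_\gamma}$.
\end{proof}

\subsection{Comparison with the formula of Dimofte--Garoufalidis}\label{sub.DG}

Let $\kappa=1$, and let $\cL$ be spanned by one simple curve on each cusp. Take these curves together with $N-c$ edges whose vectors form a basis of $E$. Write their vectors as $\sum_i(\bA_{ji}\se_i+\bB_{ji}\se_i'')$. The gluing equations read $z^\bA(z'')^\bB=(-1)^\nu$, and the quantum shapes satisfy $w^\bA(w'')^\bB=(-q)^\nu$.

Suppose that $\det\bB$ is prime to $n$. Then $\bB^{-1}\bA$ is symmetric modulo $n$. We have
\[
(x^{a\se+b\se''}\theta)(k)=q^{a\cdot b-2a\cdot k}\theta(k-b).
\]
So the covector with entries $n^{-N/2}q^{k^t\bB^{-1}\bA k}$ is invariant under every row, and it is $\sg_\cL$. Hence
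\begin{equation}\label{eq.DG}
Z_\cL(0)\doteq n^{-N/2}\prod_{i}\big(w_i^{f_i''}(w_i'')^{-f_i}\big)^{h}D_{q^{-2}}(w_i^{-1})^{1/n}
\sum_{k\in\Lambda^N}q^{k^t\bB^{-1}\bA k}\prod_i\frac{(w_i'')^{k_i}}{(q^2w_i^{-1};q^2)_{k_i}} .
\end{equation}
If $\bB$ is unimodular, then
\[
\prod_i(w''_i)^{k_i}=(-q)^{k^t\bB^{-1}\nu}\prod_iw_i^{-(\bB^{-1}\bA k)_i}.
\]
With this substitution, \eqref{eq.DG} is the ratio $\tau(q^2)/\tau(1)$ of~\cite[Def.~2.1]{DG2}, with the $w_i$ as the chosen $n$-th roots of the shapes.

The version in~\cite[Def.~2.1]{GY1} differs in four ways. It relabels the shapes cyclically, and it multiplies $D^{1/n}$ by a Dedekind phase in $\mu_{12n}$. It halves the row of the longitude; the halved equation still holds for $w$, since its square and its $n$-th power do. It also allows $\bB/2$ to be unimodular, with $k$ replaced by $2k$. None of these changes affects~\eqref{eq.DG}.

For one cusp, the $t$-th descendant of~\cite{GY1} inserts the factor $q^{-2t\,k^t\bB^{-1}1_N}$ in the sum, where $1_N$ is the last unit vector. This is a Weyl operator $x^u$, where $u$ is orthogonal to the edges and pairs to $-t$ with the halved longitude. So the normalized descendant is $\doteq Z_\cL(-t\fm)$.

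\section{Invariants of mapping classes}\label{sec.map}

\subsection{Flips}\label{sub.flips}

Let $\lambda$ be an ideal triangulation of $\Sigma$. We use the reductions modulo $n$ of three lattices from~\cite[\S3]{GY2}.

The Kashaev lattice $L^\Kas$ has a generator for each side of each triangle. The three generators of a triangle sum to zero, and $\omega$ pairs each with the counterclockwise next one to $1$. The Chekhov--Fock lattice $L^\CF=\Lambda^\lambda$ carries the form pulled back by the map that sends an edge to the sum of its two sides. It has $d=3g-3+p$. Its radical is free on the vectors $c_v$ that count the edge ends at each puncture~\cite[Prop.~5]{BL}. Finally, $L^H=H_1(\Sigma;\Lambda)$ carries twice the intersection form.

Consider a flip $\lambda\to\lambda'$ in a square with corners $0,1,2,3$ in counterclockwise order. The old diagonal is $e=13$ and the new one is $e'=02$. These labels define a layered tetrahedron, and orient it as in~\cite[\S5.2]{GY2}. There is an isometry $m:L(\lambda')\to L(\lambda)$. On $L^\Kas$ it adds $e$ to the sides $01$ and $23$, and it fixes the sides $03$, $12$ and all sides outside the square. On $L^\CF$, if $k$ and $k'$ agree off the diagonals, then
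\begin{equation}\label{eq.m}
mk'=k+(k_{01}+k_{23}-k_e-k'_{e'})\,e,\qquad \omega(k,e)=k_{01}+k_{23}-k_{03}-k_{12}.
\end{equation}
In particular $mc_v=c_v$. Let $X^k$ denote the monomials of the quantum torus of the integral lattice. In both algebras, the coordinate change is
\begin{equation}\label{eq.theta}
\Theta(X^{k'})=X^{mk'}\,(-qX^e;q^2)_{\omega(e,mk')};
\end{equation}
see~\cite{Kas,Liu} and~\cite[\S3.6]{GY2}. Self-folded triangles are allowed.

Every irreducible representation has the form $X^k\mapsto y(k)x^k$, where $y$ is a character of the integral lattice and $x^k$ acts in a standard representation. Take standard representations for $\lambda$ and $\lambda'$ with the same $\xi$. By Lemma~\ref{lem.weil} there is a Gaussian unitary $U$ with $Ux^{k'}U^{-1}=x^{mk'}$. The following factorization is that of~\cite{FG,Ish,GY2}.

\begin{lemma}\label{lem.flip}
Suppose that $y(e)=-w'/q$ and $y'(k')=y(mk')(w'')^{-\omega(e,mk')}$. Then conjugation by $\Psi(x^e)U$ sends $X^{k'}$ to $\Theta(X^{k'})$. Moreover $\det\Psi(x^e)=1$.
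\end{lemma}

\begin{proof}
Put $s=\omega(e,k)$. By~\eqref{eq.Psi},
\[
\Psi(x^e)x^k\Psi(x^e)^{-1}=x^k\,\Psi(q^{2s}x^e)/\Psi(x^e)=(w'')^s\,x^k\,(w'x^e;q^2)_s .
\]
This proves the first claim. Next, some generator pairs with $e$ to $\pm1$ or $\pm2$. In $L^\CF$, by~\eqref{eq.m}, this can fail only if adjacent sides of the square are glued in pairs, which gives the thrice-punctured sphere. So all $n$-th roots of unity are eigenvalues of $x^e$ with equal multiplicity. Now use $\Nm\Psi=1$.
\end{proof}

For $L^\CF$, the hypothesis of the lemma has a simple form. It says that $y(e)=-w'/q=1/y'(e')$, and that the value on any other edge is divided by the quantum shapes of the sides of the square that lie on it.

We let the Weyl operators of the tetrahedron act on functions $\theta$ on $\mu_n$ as in Lemma~\ref{lem.psi}(b). That is, $x^{\se'}\theta(x)=x\theta(x)$ and $x^{\se''}\theta(x)=\theta(q^{-2}x)$. The next identity links flips to the Neumann--Zagier matrices.

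\begin{lemma}\label{lem.transport}
If $k\in\Lambda^\lambda$ and $k'\in\Lambda^{\lambda'}$ agree off the diagonals, then
\[
x^k\,\theta(x^e)U\,x^{-k'}=(x^v\theta)(x^e)\,U,\qquad
v=(k_{01}+k_{23})\se+(k_e+k'_{e'})\se'+(k_{03}+k_{12})\se''.
\]
\end{lemma}

\begin{proof}
Write $mk'=k+se$ and $t=\omega(k,e)$. The left side is $q^{-st}x^{-se}\theta(q^{2t}x^e)U$. This equals $(x^{-s\se'-t\se''}\theta)(x^e)U$, and $-s\se'-t\se''=v$ by~\eqref{eq.m}.
\end{proof}

\subsection{Layered triangulations}\label{sub.layered}

Choose flips $\lambda_0,\dots,\lambda_N=\varphi(\lambda_0)$, at edges $e_i\in\lambda_{i-1}$, such that every edge of $\lambda_0$ gets flipped. This can always be arranged by inserting sequences of flips followed by their inverses. The layered tetrahedra then form an ideal triangulation $\cT$ of $M$, in which $\lambda_0$ is embedded. Near a puncture $v$ on the $j$-th torus, $\lambda_0$ meets $\partial M$ in an embedded edge loop of class $\fl_j$. We orient it so that the later layers lie on its right.

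A framed character is \emph{generic} if its framing separates the two ends of every essential simple ideal arc. It is \emph{invariant} if $\varphi$ matches its shear-bend coordinates on $\lambda_0$ and $\lambda_N$. Such a character solves the gluing equations of $\cT$, with $-z_i'$ the coordinate of $e_i$. The coordinate of any edge of $\lambda_i$ is minus the product of the shapes above it~\cite[\S5.3]{GY2}.

\begin{lemma}\label{lem.taut}
The assignment $(f,f',f'')=(0,1,0)$ is a flattening of $\cT$.
\end{lemma}

\begin{proof}
Each edge is created once and flipped once, so this is an angle structure, and its holonomy along $\fl_j$ vanishes. A normal path that enters each cusp triangle through a bottom face and leaves through a top face cuts off only corners of angle $0$. Such a path can be continued until it repeats a triangle. This gives a simple closed curve with zero holonomy and nonzero intersection number with $\fl_j$. The two curves span a subgroup of finite index in the homology of the torus.
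\end{proof}

Fix quantum shapes with holonomy $\kappa$. By Lemma~\ref{lem.psi}(b) we may take $\psi=\Psi_1\otimes\dots\otimes\Psi_N$.

\subsection{The BB, BLWY and \texorpdfstring{$\mathfrak{gl}_1$}{gl1}-invariants}

For $L^\Kas$ or $L^\CF$, choose standard representations for all $\lambda_i$, and identify the last with the first by $\varphi$. For $L^\CF$, we take $x^{c_v}=\xi_v$ with $\xi$ invariant under $\varphi$. For $\theta=\theta_1\otimes\dots\otimes\theta_N$ put
\begin{equation}\label{eq.A}
A(\theta)=\theta_1(x^{e_1})U_1\cdots\theta_N(x^{e_N})U_N=\theta_1(x^{e_1^\#})\cdots\theta_N(x^{e_N^\#})\,B,
\end{equation}
where $e_i^\#=m_1\cdots m_{i-1}e_i$ and $B=U_1\cdots U_N$. We allow $B$ to be rescaled by $\mu_{12n}$. The map $\theta\mapsto\tr A(\theta)$ is a covector for $\cW(J)$. We denote it by $G^\Kas$ or $G_\xi$, and we write $B^\Kas$ or $B_\xi$ for $B$. By Lemma~\ref{lem.flip}, $\det A(\psi)=\det B$. By Lemma~\ref{lem.weil}, we can arrange that this is $1$.

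Consider first $L^\CF$. For an edge of $\lambda_i$, let $y$ be $-1/q$ times the product of the quantum shapes above it. The edge equations give the hypothesis of Lemma~\ref{lem.flip} at every flip. The $n$-th power of $y$ is the shear-bend coordinate. The formula for the holonomy of an edge loop gives $y(c_v)=\kappa(\fl_j)$. So for $\xi=\xi(a)$, the puncture weights $X^{c_v}$ are $\zeta(a)_v$, and $A(\psi)$ intertwines the automorphism induced by $\varphi$. By definition~\cite[Def.~3.11]{GY2}, the BLWY invariant is its trace when the determinant is $1$:
\begin{equation}\label{eq.TCF}
T^\CF_{\varphi,r,\zeta(a)}=G_{\xi(a)}(\psi)\qquad\text{if }\det B_{\xi(a)}=1 .
\end{equation}

For $L^\Kas$, we define $T^\Kas_{\varphi,r,\kappa}$ to be the trace of $A(\psi)$, scaled to have determinant $1$. This is the operator that Ishibashi identified with the reduced BB operator~\cite{Ish}. It needs no decoration.

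\begin{lemma}\label{lem.dec}
If $r$ has an invariant decoration, then $T^\Kas_{\varphi,r,1}$ is the invariant of~\cite[Def.~3.7]{GY2}.
\end{lemma}

\begin{proof}
The Ptolemy coordinates form a function on the edges of $\cT$. Let $s$ be an $n$-th root of it, and put
\[
w=\frac{s_{02}s_{13}}{s_{03}s_{12}},\qquad w'=-q\,\frac{s_{03}s_{12}}{s_{01}s_{23}},\qquad w''=\frac{s_{01}s_{23}}{s_{02}s_{13}}.
\]
By the Ptolemy relation, these are $n$-th roots of the shapes. By Lemmas~\ref{lem.ptolemy} and~\ref{lem.taut}, they are quantum shapes with holonomy $1$.

For a side of a triangle that is followed counterclockwise by the edges $a_1,a_2$, put $y=s_{a_1}/s_{a_2}$. Its $n$-th power is the Kashaev coordinate. We have $y(e)=-w'/q$. On the side $03$ we have $y'=s_{02}/s_{23}=y/w''$. On the side $01$ we have $y'=s_{12}/s_{02}=y\,y(e)\,w''$. The opposite sides are symmetric. So Lemma~\ref{lem.flip} applies, and $A(\psi)$ is the intertwiner of~\cite{GY2}.
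\end{proof}

Finally, let $\xi$ be invariant with $\prod_v\xi_v=1$, so that it is a character of the radical of $L^H$. Let $B^H_\xi$ be an operator of determinant $1$ that implements $\varphi_*$ in the standard representation of $\cW(L^H)$. Then $T^H_{\varphi,\xi}=\tr B^H_\xi$; see~\cite[\S3.8]{GY2}.

The operators for different $\xi$ are closely related. Fix $L_0$, so that the standard representations for all $\xi$ act on one space. The automorphism induced by $\varphi$ preserves the radical, and its effect on $x^k$, $k\in L_0$, depends on $\xi$ only through a character of $L_0$. Hence we may take
\begin{equation}\label{eq.Bxi}
B_\xi=x^{u}B_1,\qquad B^H_\xi=x^{u'}B^H_1
\end{equation}
for suitable $u,u'$ depending on $\xi$. We fix $B_1$ and $B_1^H$ to be $\mu_{12n}$-multiples of Gaussian unitaries, with determinant $1$. Then all the operators in~\eqref{eq.Bxi} have determinant $1$.

\subsection{The BLWY covector}

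\begin{proposition}\label{prop.CF}
There is $\epsilon\in\mu_{12n}$ such that $G_{\xi(a)}\in\epsilon\,\mu_n\,\sg_\cF\,x^{v_{a\fm}}$ for all $a\in\Lambda^c$.
\end{proposition}

\begin{proof}
We find the symmetries, the norm and the phase of $G_\xi$.

\emph{Symmetries.} Fix an edge $e$ of $\cT$. Let $k^{(i)}\in\Lambda^{\lambda_i}$ be the indicator of the edges that map to $e$. Applying Lemma~\ref{lem.transport} at each flip gives $A(x^{v_e}\theta)=x^{k^{(0)}}A(\theta)x^{-k^{(0)}}$. Hence $G_\xi x^{v_e}=G_\xi$.

Next let $k^{(0)}=c_v$. Let $k^{(i)}$ agree with $c_v$ on the edges of $\lambda_0$ that have not yet been flipped, and vanish on all others. Then $k^{(N)}=0$. The vectors of Lemma~\ref{lem.transport} add up to the sum of the corners above the loop around $v$, which is $v_{\fl_j}$. Hence $A(x^{v_{\fl_j}}\theta)=x^{c_v}A(\theta)$, and $G_\xi x^{v_{\fl_j}}=\xi_vG_\xi$.

By Theorem~\ref{thm.ne}(i), the covector $\sg_\cF x^{v_{a\fm}}$ is also $E$-invariant, and $x^{v_{\fl_j}}$ acts on it by $q^{4a_j}$. So $G_{\xi(a)}$ is a multiple of it.

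\emph{Norm.} The monomials $n^{-N/2}x^{j_1}\otimes\dots\otimes x^{j_N}$ form an orthonormal basis. So by~\eqref{eq.A},
\[
\|G_\xi\|^2=n^{-N}\sum_{j\in\Lambda^N}\big|\tr\big(x^{\sum j_ie_i^\#}B_\xi\big)\big|^2 .
\]
If $e_i$ is an edge of $\lambda_0$ that is flipped for the first time, then $e_i^\#$ equals this edge modulo $e_1^\#,\dots,e_{i-1}^\#$. So the $e_i^\#$ span $\Lambda^{\lambda_0}$, and $\|G_\xi\|=1$ by~\eqref{eq.schur}.

\emph{Phase.} The covector $G_1$ is a $\mu_{12n}$-multiple of a Gaussian one, so $G_1=\epsilon\,\sg_\cF$ with $\epsilon\in\mu_{12n}$. Weyl operators permute the monomials $x^{j_1}\otimes\dots\otimes x^{j_N}$ up to $\mu_n$. By~\eqref{eq.Bxi}, the values of $G_{\xi(a)}$ and of $G_1x^{v_{a\fm}}$ on these monomials all have the form $\eta\tr(x^kB_1)$ with $\eta\in\mu_n$. By Lemma~\ref{lem.gauss}, the nonzero ones lie in one coset of $\mu_n$. So the two covectors differ by an element of $\mu_n$.
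\end{proof}

\subsection{Proof of the main theorem}

The remaining ingredient is proved in Section~\ref{sec.state}.

\begin{proposition}\label{prop.key}
We have $G^\Kas\doteq n^{-1/2}|H_1(M;\Lambda)|^{1/2}\,\sg_\cK$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
(a) Multiplying $B_\xi$ by an element of $\mu_n$ preserves its determinant. So by Proposition~\ref{prop.CF} we can arrange that $G_{\xi(a)}=\epsilon\,\sg_\cF x^{v_{a\fm}}$ for all $a$. Now use~\eqref{eq.TCF}.

(b) Let $P$ be the radical of $L^H$. The number $|\tr B^H_\xi|^2$ is the trace of conjugation by $B^H_\xi$. In the basis of Weyl operators it equals $\sum_u\xi(\varphi_*u-u)$, where $u$ runs over lifts of the $\varphi$-fixed classes in $L^H/P$. There are $|H_1(\widehat M;\Lambda)|/n$ such classes. The sum equals this number if $\xi$ is trivial on $P\cap(\varphi_*-1)L^H$, and it is $0$ otherwise.

By the Wang sequence, $(\varphi_*-1)L^H$ is the kernel of $L^H\to H_1(M;\Lambda)$. So for $\xi=\xi(a)$ the condition says that $a\fm$ lies in $(\cK\cap\cF)^\perp=\cK+\cF$, that is, $a\in I$. Note that $a\in I$ implies $\prod_v\xi(a)_v=1$, because the boundary of the fiber lies in $\cK\cap\cF$.

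Put $C=n^{-1/2}|H_1(\widehat M;\Lambda)|^{1/2}$. By Lemma~\ref{lem.gauss} and~\eqref{eq.Bxi}, $\tr B^H_1=\epsilon'C$ with $\epsilon'\in\mu_{12n}$, and the other nonzero traces lie in $\epsilon'C\mu_n$. If $g\ge1$, we remove these factors by rescaling $B^H_\xi$. If $g=0$, all the $B^H_\xi$ equal $1$.

(c) The group $H_1(\widehat M;\Lambda)$ is the quotient of $H_1(M;\Lambda)$ by the image of $\cF$. This image has order $[\cF:\cF\cap\cK]=[\cK:\cF\cap\cK]=|I|$. For $\delta=a\fm-b\fl\in\cK$ we have $\sg_\cF x^{v_\delta}=q^{-2\lk(a)}\sg_\cF x^{v_{a\fm}}$. So Proposition~\ref{prop.key} and~\eqref{eq.fourier} give
\begin{equation}\label{eq.expand}
G^\Kas=\epsilon''C\sum_{a\in I}q^{-2\lk(a)}\,\sg_\cF\,x^{v_{a\fm}},\qquad\epsilon''\in\mu_{12n}.
\end{equation}

To determine $\epsilon''$ we use the decomposition of~\cite[\S3.4, \S3.9]{GY2}. The lattices $L^\CF$ and $L^H$ map to orthogonal subgroups of $L^\Kas$, compatibly with flips. Their radicals have the same image $P$, a direct summand of rank $p-1$. Complete bases of $L_0^\CF$, $L_0^H$ and $P$ to a symplectic basis of $L^\Kas$. The standard representation becomes $\bigoplus_\xi W^\CF\otimes W^H$, summed over the characters $\xi$ of $P$.

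The operator $B^\Kas$ permutes the summands as $\varphi$ permutes the $\xi$. By Schur's lemma, its block at an invariant $\xi$ is proportional to $B_\xi\otimes B^H_\xi$. Rescale $B^\Kas$ by $\mu_{12n}$ so that its block at $\xi=1$ is exactly $B_1\otimes B_1^H$. Weyl operators permute the summands transitively, and $B^\Kas$ normalizes them. So every block is $B_1\otimes B_1^H$ times a Weyl operator and a power of $q$, and has determinant $1$. The blocks have odd size, so $\det B^\Kas$ is the sign in the statement. Hence $\pm T^\Kas_{\varphi,r,\kappa}=G^\Kas(\psi)$.

Finally, $G^\Kas$ is a linear combination of the linearly independent covectors $G_\xi$. Its term at $\xi=1$ is $\tr(B_1^H)\,G_1=\epsilon\epsilon'C\,\sg_\cF$. Comparing with~\eqref{eq.expand} gives $\epsilon''=\epsilon\epsilon'$. Evaluating~\eqref{eq.expand} and Proposition~\ref{prop.key} on $\psi$ gives the two equalities of (c).
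\end{proof}

\section{The Baseilhac--Benedetti state sum}\label{sec.state}

In this section $\cT$ is any $r$-essential ideal triangulation.

\subsection{The boundary of a tetrahedron}

Orient the boundary of a tetrahedron $\Delta$ so that the sides of types $\se,\se',\se''$ run counterclockwise around each face. Let $L_\Delta$ be the Kashaev lattice of this triangulated sphere. It has generators $\chi_{F,s}$, one for each side $s$ of each face $F$. It acts on the tensor product of four $n$-dimensional spaces, one for each face.

For an edge $ij$, let $\chi_{ij}$ be the sum of its two generators. For a vertex $i$, let $p_i$ be the sum of the generators opposite to $i$ in the three faces at $i$. Thus $p_i=-\sum_{j\ne i}\chi_{ij}$ and $\sum_ip_i=0$. Let $V_\Delta$ be the span of the $p_i$. It is a direct summand of rank $3$: the vectors $p_1,p_2$ project to a basis of the lattice of the face $123$, while $p_0$ is unimodular and projects to zero.

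Adjacent edges share exactly one face, and opposite edges share none. So the $\chi_{ij}$ pair with each other exactly as their symbols do. It follows that $V_\Delta$ is isotropic and orthogonal to all $\chi_{ij}$. Sending $\chi_{ij}$ to its symbol then identifies $V_\Delta^\perp/V_\Delta$ with the summand $J_\Delta$ of $J$.

Extend $\chi_{01}$, $\chi_{02}$ and a basis of $V_\Delta$ to a symplectic basis. Lemma~\ref{lem.weil} then gives a Gaussian isometry $\iota_\Delta$ from the standard representation of $\cW(J_\Delta)$ onto the $V_\Delta$-invariant tensors. It intertwines the actions of $V_\Delta^\perp$, and it is unique up to $\mu_{4n}$.

Gluing a face $F$ to a face $\bar F$ reverses the orientation. So the vectors $\chi_{F,s}+\chi_{\bar F,s}$ span a Lagrangian in the lattice of these two faces. Let $\mathsf b_F$ be $\sqrt n$ times its Gaussian unit covector. This is the pairing that identifies the space of $\bar F$ unitarily with the dual of the space of $F$.

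\begin{definition}\label{def.S}
Put $\iota=\bigotimes_\Delta\iota_\Delta$ and $\mathsf b=\bigotimes_F\mathsf b_F$, where $F$ runs over the $2N$ faces of $\cT$. Set
\[
G=n^{N/2}\,\mathsf b\circ\iota,\qquad \cS=G(\psi).
\]
\end{definition}

Thus $\cS$ is the contraction of the tensors $\sqrt n\,\iota_\Delta(\psi_\Delta)$. These are the flip operators, by the following lemma.

\begin{lemma}\label{lem.local}
On the two triangles of a flip in the Kashaev algebra, the map $\theta\mapsto\theta(x^e)U$ equals $\sqrt n\,\iota_\Delta$ up to $\mu_{4n}$. For a layered triangulation, $G^\Kas\doteq G$.
\end{lemma}

\begin{proof}
The bottom faces of $\Delta$ have the orientation of $\Sigma$, and the top faces have the opposite one. So $L_\Delta$ acts on operators by $(k,k'):T\mapsto x^kTx^{-k'}$.

Denote the sides $03,01,12,23$ by $a,b,c,d$. Let $e_1,e_2$ be the sides of $e$ in the triangles $013$, $123$. Let $e_1',e_2'$ be the sides of $e'$ in the triangles $023$, $012$. Then
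\[
p_0=(e_1,\,c'+d'),\quad p_1=(a+d,\,e_2'),\quad p_2=(e_2,\,a'+b'),\quad p_3=(b+c,\,e_1').
\]
Each of these pairs $(k,k')$ satisfies $mk'=k$ and $\omega(k,e)=0$. So it fixes $\theta(x^e)U$. The vectors $\chi_{13}=(e,0)$ and $\chi_{03}=(a,a')$ act on $\theta$ as $x^{\se'}$ and $x^{\se''}$. The map is Gaussian, and $\|\theta(x^e)U\|^2=n\|\theta\|^2$. This proves the first claim.

Composition of operators and the trace are given by the pairings $\mathsf b_F$. Every triangle of $\lambda_0$ takes part in some flip, so the trace of~\eqref{eq.A} is the total contraction.
\end{proof}

\begin{remark}
The flip operator is the matrix dilogarithm~\cite{Bai,BB3,Ish}, and the monomial in~\eqref{eq.psi} is its charge factor. So $\cS$ is the state sum of~\cite{BB2} with zero charge weight, written without bases. We take Definition~\ref{def.S} as the definition and do not rederive the dictionary with the coordinates of~\cite{BB2}. Our proofs do not use that dictionary.
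\end{remark}

\subsection{Proof of Proposition~\ref{prop.key} and Theorem~\ref{thm.2}(a)}

By Lemma~\ref{lem.local}, both statements follow from
\begin{equation}\label{eq.G}
G\doteq n^{-1/2}|H_1(M;\Lambda)|^{1/2}\,\sg_\cK .
\end{equation}
Put $L=\bigoplus L_\Delta$ and $V=\bigoplus V_\Delta$. Let $\Gamma\subset L$ be the Lagrangian spanned by all $\chi_{F,s}+\chi_{\bar F,s}$. Let $\bar\Gamma$ be the image of $\Gamma\cap V^\perp$ in $V^\perp/V=J$. It is Lagrangian, because
\[
(\Gamma\cap V^\perp+V)^\perp=(\Gamma+V)\cap V^\perp=\Gamma\cap V^\perp+V .
\]
The covector $G$ is Gaussian and $\bar\Gamma$-invariant. We have $\|\mathsf b\|^2=n^{2N}$ and $|V|=n^{3N}$, so~\eqref{eq.norm} gives
\[
\|G\|^2=n^N\|\mathsf b\,\Pi_V\|^2=|\Gamma\cap V| .
\]
It remains to show that $|\Gamma\cap V|=|H_1(M;\Lambda)|/n$ and $\bar\Gamma=\tilde\cK$.

Truncate the tetrahedra. This gives a cell structure on $M$ with long edges, short edges, hexagons and cusp triangles. Match $\chi_{F,s}$ with the short edge opposite to $s$, oriented as the boundary of the hexagon $F$. For $y\in L$, give this short edge the value $\omega(y,\chi_{F,s})$. This identifies $L$ with the functions on the short edges of the unglued tetrahedra that sum to zero around each hexagon.

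The condition $y\in\Gamma=\Gamma^\perp$ says that the values agree on glued oriented short edges. The condition $y\in V^\perp$ says that they sum to zero around each cusp triangle. Therefore
\[
\Gamma\cap V^\perp=\{\text{cellular 1-cocycles on $M$ with values in $\Lambda$ that vanish on the long edges}\}.
\]
The long edges are disjoint arcs that contain all the vertices. So this group maps onto $H^1(M;\Lambda)$. The kernel consists of the coboundaries of functions on the $N$ long edges, and has order $n^{N-1}$. Since $|\bar\Gamma|=n^N$,
\[
|\Gamma\cap V|=|\Gamma\cap V^\perp|/n^N=|H^1(M;\Lambda)|/n=|H_1(M;\Lambda)|/n .
\]

Now let $y\in\Gamma\cap V^\perp$ have cohomology class $\sigma$ and image $\bar y\in J$. On the universal cover, the cocycle is the coboundary of a function $u$ on the long edges, with $u(\gamma e)=u(e)+\sigma(\gamma)$. In each tetrahedron,
\[
\omega(\bar y,\se)=\omega(y,\chi_{01})=-(u_{02}+u_{13}-u_{03}-u_{12}),
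\]
and similarly for $\se'$ and $\se''$. By Lemma~\ref{lem.ptolemy}, $\omega(\bar y,v_e)=0$ and $\omega(\bar y,v_\gamma)=\pm\sigma(\gamma)$.

Hence $E\subset\bar\Gamma^\perp=\bar\Gamma$, and so $\bar\Gamma\subset E^\perp$. Moreover, $v_\gamma\in\bar\Gamma$ if and only if $\sigma(\gamma)=0$ for all $\sigma\in H^1(M;\Lambda)$. This means $\gamma\in\cK$. Thus $\bar\Gamma=\tilde\cK$, and~\eqref{eq.G} follows. \qed

\section{Topological invariance}\label{sec.inv}

Kalelkar--Schleimer--Segerman~\cite{KSS} proved the following. If the framing has infinite image, then any two $r$-essential ideal triangulations are connected by 2--3 moves, 0--2 moves and their inverses, through $r$-essential triangulations. To prove Theorem~\ref{thm.2}(c), we check these two moves. Let $\cT'$ be the larger triangulation, and mark its data with primes. By Lemma~\ref{lem.choices} we may choose labelings, quantum shapes and flattenings freely.

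\subsection{The 2--3 move}

Let $J_2$ and $J_3$ be the lattices of the two triangulations of the bipyramid. Let $v_0\in J_3$ be the vector of the new edge.

An angle structure on $\cT'$ induces one on $\cT$ with the same total angles at the nine edges of the bipyramid. The holonomy is unchanged. Indeed, consider a normal arc that crosses the link of a vertex of the bipyramid and has $j$ vertices of this polygon on its left. It contributes the sum of their total angles minus $(j-1)\pi$. We choose the quantum shapes and the flattening of $\cT$ in this way. Matching the total angles also gives an isometry $\jmath:J_2\to v_0^\perp/v_0$, over $\BZ$ as well, which carries edge and peripheral vectors to edge and peripheral vectors; compare~\cite{DG1}.

View the two triangulations of the bipyramid as the sequences of two and three flips between two triangulations of a pentagon. Apply Section~\ref{sub.flips} to the rank $2$ lattice spanned by the diagonals. The products in~\eqref{eq.A} define linear maps $A_2$ and $A_3$, with values in one space of $n\times n$ matrices.

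The map $A_2$ sends the orthonormal basis of monomials to $1/n$ times mutually orthogonal unitaries. So $\sqrt nA_2$ is unitary. Put $R=A_2^{-1}A_3$, a Gaussian operator. The total angles at the two initial and the two final diagonals generate $J_2$. So Lemma~\ref{lem.transport} gives
\[
R\,x^{\jmath v}=x^vR\quad(v\in J_2),\qquad R\,x^{v_0}=R .
\]
By Schur's lemma, $RR^*$ is a scalar. The map $A_3$ sends each of the $n^3$ basis monomials to $n^{-3/2}$ times a unitary. Hence $\tr RR^*=n^2$, and $RR^*=1$. It follows that $\sg_\cL\circ(1\otimes R)$ is an invariant Gaussian covector of norm $1$, so it is $\sg'_\cL$.

It remains to show that $R\psi_3\doteq\psi_2$, where $\psi_2$ and $\psi_3$ are the factors of $\psi$ and $\psi'$ in the bipyramid. First suppose that the flattening is $(0,1,0)$ on all five tetrahedra. On an initial diagonal, let $y$ be $-1/q$ times its total quantum angle. On a final diagonal, let $y$ be $-q$ divided by its total quantum angle. These values are the same for both sequences, and they extend along each sequence so that Lemma~\ref{lem.flip} applies.

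The coordinate changes satisfy the pentagon relation~\cite{Liu,FG}. So $A_2(\Psi\otimes\Psi)$ and $A_3(\Psi\otimes\Psi\otimes\Psi)$ are proportional. Both are $n\times n$ matrices with determinant in $\mu_{12}$, by Lemmas~\ref{lem.weil} and~\ref{lem.flip}. Their ratio therefore lies in $\mu_{12n}$. Lemma~\ref{lem.psi}(b) now gives the claim.

A general flattening differs from this one on the bipyramid by $\omega(\cdot,y_2)$ and $\omega(\cdot,y_3)$, where $y_3\in v_0^\perp$ and $y_3\equiv\jmath y_2$ modulo $v_0$. As in Lemma~\ref{lem.choices}, this multiplies $\psi_2$ and $\psi_3$ by $n$-th roots of $(z^{y_2})^h$ and $(z^{y_3})^h$. Since $z^{y_2}=\pm z^{y_3}$, we still have $R\psi_3\doteq\psi_2$. Hence $Z'_\cL\doteq Z_\cL$.

\subsection{The 0--2 move}

This move opens two faces along a common edge $e$ and inserts a pillow of two tetrahedra. Label them so that the new edge of valence two has vector $v_0=\se_1+\se_2$. The edge $e$ splits into two edges $e_1$ and $e_2$, which contain the other edges of types $\se_1$ and $\se_2$. The four remaining edges of the pillow have total angle $v_1=\se_1'+\se_2''$ or $v_2=\se_1''+\se_2'$. Each passage through an opened face, along a peripheral curve or around one of these edges, adds $\pm v_1$ or $\pm v_2$.

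An angle structure on $\cT$ extends to $\cT'$ as follows. The equation of $e_1$ determines the angle at $\se_1$. Choose the angle at $\se_1'$ freely, and require that $v_1$ and $v_2$ have angle zero. The holonomy is unchanged. We may thus assume that
\[
w_1w_2=q^2,\quad w_1'w_2''=w_1''w_2'=1,\quad f_1+f_2=2,\quad f_1'+f_2''=f_1''+f_2'=0 .
\]
The ratio of $\psi_1(k)\psi_2(-k)$ to $\psi_1(k-1)\psi_2(1-k)$ is
\[
\frac{w_1''}{1-q^{2k}/w_1}\cdot w_1'(1-q^{-2k}w_1)=q^{1-2k}.
\]
So $\psi_1(k)\psi_2(-k)=Cq^{-k^2}$ for a constant $C$. By~\eqref{eq.Nm},
\[
\Nm\psi_1\Nm\psi_2=(z_1z_1'z_1'')^{(1-f_1)h}=\pm1,
\]
so $C\in\mu_{6n}$. Let $\Omega$ be the Gaussian vector with entries $q^{-k^2}$ at $(k,-k)$ and zero elsewhere. We have shown that the projection of $\psi_1\otimes\psi_2$ to the $x^{v_0}$-invariant vectors is $C\Omega$.

The vector $\Omega$ has norm $\sqrt n$. Since $(x^{\se'}\theta)(k)=q^{2k+1}\theta(k+1)$, it is fixed by the group $S$ spanned by $v_0$ and $v_1$. This group contains $v_2$. Modulo $S$, the edge and peripheral vectors of $\cT$ equal those of $\cT'$, with $v_e\equiv v'_{e_1}+v'_{e_2}$. So $\sg=\sg'_\cL(\,\cdot\otimes\Omega)$ is Gaussian and $\tilde\cL$-invariant, and
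\[
Z'_\cL(\gamma)=C\,\sg(x^{v_\gamma}\psi).
\]
Finally, $\omega(v'_{e_1},v_1)=1$, so $S$ meets the Lagrangian of $\sg'_\cL$ exactly in $\Lambda v_0$. By~\eqref{eq.norm}, $\|\sg\|^2=n\cdot n/n^2=1$. Hence $\sg\doteq\sg_\cL$, and $Z'_\cL\doteq Z_\cL$. This completes the proof of Theorem~\ref{thm.2}. \qed

\section{Examples}\label{sec.ex}

\subsection{Knots}

Let $M$ be the exterior of a hyperbolic knot in $S^3$, with meridian $\fm$ and longitude $\fl$. Then $H_1(M;\Lambda)=\Lambda$ and $\cK=\Lambda\fl$. Theorem~\ref{thm.2} gives
\[
\cS\doteq Z_{\Lambda\fl}(0)\doteq n^{-1/2}\sum_{b\in\Lambda}Z_{\Lambda\fm}(b\fl).
\]
So the BB state sum is the normalized 1-loop invariant of the longitude. It is also $n^{-1/2}$ times the sum of the descendants for the meridian. If the knot is fibered, it equals the BLWY invariant of the monodromy as well.

\subsection{A twice-punctured torus bundle}

Take the class $T_b^5T_aT_c^{-1}$ of~\cite[\S5.6]{GY2}, whose mapping torus is \texttt{t09265}. After filling the punctures it becomes $T_b^5$, so $|H_1(\widehat M;\Lambda)|=n^2\gcd(n,5)$. It is shown there that $T^H$ vanishes for nontrivial weights. Hence $I=0$ and $\cK=\cF$. For the geometric character, Theorem~\ref{thm.1} gives
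\[
T^\CF_{\varphi,r,1}\doteq Z_\cF(0),\qquad T^\Kas_{\varphi,r,1}\doteq\sqrt{n\gcd(n,5)}\;Z_\cF(0).
\]
The ratios $\sqrt3$ for $n=3$ and $5$ for $n=5$ agree with the numerical values in~\cite{GY2}.

\end{document}
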